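\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\heading}[1]{\bigskip\medskip\noindent{\scshape #1}\par\nobreak\medskip\noindent\ignorespaces}

\begin{document}

\title{A short proof of L\"onne's theorem on\\ diffeomorphisms of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
L\"onne determined which isometries of the second homology modulo torsion of a
relatively minimal elliptic surface with positive Euler number are induced by
orientation preserving diffeomorphisms. We give a simpler proof, valid for every
base genus and for arbitrary multiple fibres. The isometries are constructed from
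spheres of square $-2$ and one Dehn twist of the base curve, by an elementary
induction with Eichler transvections. No theorem on vanishing lattices is needed.
The restrictions come, as before, from Seiberg--Witten invariants.
\end{abstract}

\heading{Introduction}
Every isometry of the intersection form of a closed simply connected smooth
four-manifold is induced by a homeomorphism \cite{f}. For diffeomorphisms the
answer depends on the manifold. Wall realised all isometries of the rational
elliptic surface \cite{wa1}, whereas Donaldson showed that $-\id$ is not realised
on a K3 surface \cite{d}. Friedman and Morgan constructed large groups of
diffeomorphisms of regular elliptic surfaces \cite{fm}, and L\"onne then settled
the question for all relatively minimal elliptic surfaces with positive Euler
number \cite{l1}.

To state his result let $L=H_2(X;\Z)/\text{torsion}$, and let $O$ be its orthogonal
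group. Let $O'\subset O$ be the subgroup of real spinor norm one, that is, of
isometries preserving the orientation of maximal positive definite subspaces.
A subscript denotes the stabiliser of a vector. All diffeomorphisms are orientation
preserving, and $\Gamma\subset O$ is the image of the diffeomorphism group.

\begin{main}
Let $X$ be a relatively minimal elliptic surface with positive Euler number and
canonical class $k\in L$. There is an isometry $\sigma_*$ with $\sigma_*k=-k$ such
that $\Gamma$ equals

\medskip
\begin{tabular}{ll}
$O_k\cdot\{\pm\id\}$ & if $p_g=0$ and $X$ is not rational,\\[2pt]
$O'_k\cdot\{\sigma_*,\id\}$ & if $p_g>0$,\\[2pt]
$O$ & if $X$ is rational.
\end{tabular}
\end{main}

Most of the work in \cite{l1} goes into the existence of diffeomorphisms. It starts
from Friedman and Morgan's basis of spheres in the rational surface and extends it,
with control of the intersection graph, first to higher base genus, then to higher
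Euler number, then to multiple fibres. The graph is needed in order to apply
Ebeling's theorem on vanishing lattices \cite{e}.

The first part of this paper replaces all of that, by means of three observations.
\begin{itemize}
\item The orthogonal complement of the fibre class is spanned by two families of
spheres, one for each of two vanishing cycles. Multiple fibres are simply deleted
in the proof, and we need no intersection graph.
\item Each family is closed under adding the tori which belong to the same
vanishing cycle. This gives Eichler transvections as products of two reflections.
\item Transvections along one isotropic vector and one reflection generate the
required group when $p_g>0$. This follows by an induction which fixes one more
basis vector at each step.
\end{itemize}
For $p_g=0$ standard properties of $E_8$ take the place of the third observation.
The second part gives the upper bound. It rests on the same published
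Seiberg--Witten results as \cite{l1}, and follows the argument given there, which
in turn draws on \cite{eo}. We add a check of the orientation of $H^1$.

Several ingredients have precedents. Spheres glued from two vanishing cells occur in
\cite{fm} and \cite{l1}, and together with the associated tori in L\"onne's study of
monodromy groups \cite{l2}, which again uses vanishing lattices. For simply
connected surfaces without multiple fibres, Farb and Looijenga \cite{fl} realise the
stabiliser of the fibre class by fibre preserving diffeomorphisms. They write
transvections along the fibre class as products of two twists in such spheres, and
credit Hacking and Keating with a symplectic version. Our induction step is the
proof of Eichler's criterion \cite{ei} as presented in \cite[Prop.~3.3]{ghs}, and
generation results of this kind are found in \cite{wa2} and \cite[Prop.~3.4]{ghs}.
The descent used for rational and Enriques surfaces is Conway's covering radius
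argument \cite{c}.

We identify homology and cohomology by Poincar\'e duality and use the basic theory
of elliptic surfaces as in \cite{bpv}, \cite{fm}. Let $\pi\colon X\to C$ be the
fibration, $12d>0$ the Euler number, $q$ the genus of $C$, and $m_1,\dots,m_n$ the
multiplicities of the multiple fibres. Let $f\in L$ be the fibre class and $e$ the
primitive class of which $f$ is a positive multiple. Then $b_1=2q$, so $X$ is
K\"ahler, and
\[
p_g=d-1+q,\qquad b^+=2p_g+1,\qquad
k=\delta f,\quad \delta=2q-2+d+\sum_i\Bigl(1-\frac1{m_i}\Bigr).
\]
The surface is rational exactly if $\delta<0$, and it is a K3 or an Enriques surface
exactly if $\delta=0$.

\heading{Spheres and transvections in elliptic surfaces}
We start from the standard smooth model.

\begin{thm}[{\cite[Thm.~I.7.6 and Ch.~II]{fm}, \cite[\S8.3]{gs}}]\label{model}
\leavevmode
\begin{enumerate}
\item[(a)] Two relatively minimal elliptic surfaces with the same $d>0$, $q$ and
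$m_1,\dots,m_n$ are related by a diffeomorphism preserving the fibre class.
\item[(b)] In the same sense, such a surface is diffeomorphic to the fibration
obtained from $C\times T^2$ by fibre sum with $d$ copies of $E(1)$ and logarithmic
transformations of orders $m_i$ at smooth fibres. Here $E(1)$ is the Lefschetz
fibration over $S^2$ with twelve nodal fibres whose vanishing cycles are alternately
the two factors of $T^2=S^1_a\times S^1_b$.
\end{enumerate}
\end{thm}

We work in the model (b). Remove from $C$ disjoint discs $D_1,\dots,D_d$, each
containing the twelve critical values of one copy of $E(1)$, and a small disc for
each multiple fibre. What remains is a connected surface $B$ with nonempty boundary,
and $\pi^{-1}(B)=B\times S^1_a\times S^1_b$.

Join the critical values in $D_i$ to $\partial D_i$ by disjoint arcs. Over these arcs
lie twelve disjoint discs, the Lefschetz thimbles. Six of them, the
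\emph{$a$-thimbles}, are bounded by copies of $S^1_a$, and the six
\emph{$b$-thimbles} by copies of $S^1_b$. Each has self-intersection $-1$ relative
to the push-off of its boundary within the fibre \cite[\S8.2]{gs}.

Write $\pi^{-1}(B)=W\times S^1_a$ with $W=B\times S^1_b$. An \emph{$a$-torus} is the
class in $L$ of $\ell\times S^1_a$, for a loop $\ell$ in $W$; these classes form a
group. An \emph{$a$-sphere} is the class, with either orientation, of an embedded
sphere made of two distinct $a$-thimbles and an annulus $c\times S^1_a$, where $c$ is
a properly embedded arc in $W$. Exchanging $a$ and $b$ defines \emph{$b$-tori} and
\emph{$b$-spheres}.

\begin{lemma}\label{spheres}
\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is an $a$-sphere and $\tau$ an $a$-torus, then $x^2=-2$,
$x\cdot\tau=\tau^2=0$, and $x+\tau$ is an $a$-sphere. The same holds for $b$.
\item[(b)] The $a$-spheres and the $b$-spheres together span $e^\perp$. In
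particular $e^\perp$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use that $W$ has dimension three. The push-offs at the two ends of $c$ extend
to a push-off of $c$ disjoint from $c$. So only the thimbles contribute to $x^2$,
which is $-2$. Curves in $W$ can be made disjoint, so $x\cdot\tau=\tau^2=0$. Finally,
every path in $W$ with the end points of $c$ is homotopic to an embedded arc.
Inserting $\ell$ into $c$ in the appropriate direction therefore gives an $a$-sphere
of class $x+\tau$.

(b) The spheres miss a regular fibre, so they lie in $e^\perp$. For the converse
let $X^\circ$ be obtained from $X$ by deleting the multiple fibres and, over each
$D_i$, one regular fibre away from the arcs. The deleted fibres are smooth tori
whose classes are positive multiples of $e$. In the exact sequence
\[
H_2(X^\circ)\longrightarrow H_2(X)\longrightarrow H_2(X,X^\circ)\cong\Z^{d+n}
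\]
the second map is given by intersection with these tori. Hence every class in
$e^\perp$ comes from $X^\circ$.

Now $X^\circ$ deformation retracts to the union of $B\times T^2$ and the thimbles.
The circles $S^1_a$ and $S^1_b$ are independent in $H_1(B\times T^2)$. So in a
$2$-cycle of this union the coefficients of the coherently oriented $a$-thimbles sum
to zero, and so do those of the $b$-thimbles. After subtracting spheres we are left
with a class from
\[
H_2(B\times T^2)=\bigl(H_1(B)\otimes H_1(T^2)\bigr)\oplus H_2(T^2).
\]
Such a class is the sum of an $a$-torus and a $b$-torus; the fibre is itself an
$a$-torus. By (a) each torus is a difference of two spheres.
\end{proof}

For $r^2\in\{-1,-2\}$ let $s_r\in O'$ be the reflection in $r$. If $r$ is represented
by a smoothly embedded sphere, then $s_r\in\Gamma$ \cite[Prop.~III.2.4]{fm1}.
If $u^2=u\cdot x=0$ and $x^2$ is even, the \emph{Eichler transvection} $t(u,x)$ is
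the isometry
\[
t(u,x)z=z+(z\cdot u)x-(z\cdot x)u-\tfrac12x^2(z\cdot u)u .
\]
It lies in $O'$, being joined to the identity over $\R$ by scaling $x$. One has
\begin{gather*}
t(u,x)t(u,y)=t(u,x+y),\qquad t(u,u)=\id,\qquad g\,t(u,x)g^{-1}=t(gu,gx),\\
t(ju,x)=t(u,x)^j,\qquad t(x,u)=t(u,x)^{-1}\ \text{ if }x^2=0 .
\end{gather*}
We need two more identities, both obtained by substituting in the definition:
\begin{align}
t(u,r)&=s_{r+u}\,s_r &&\text{if } r^2=-2,\ r\cdot u=0,\label{refl}\\
t(u,z-y)\,y&=z &&\text{if } y^2=z^2,\ y\cdot u=z\cdot u=1.\label{move}
\end{align}
Below, $U=\langle u,v\rangle$ and $U'=\langle u',v'\rangle$ are mutually orthogonal
hyperbolic planes, with isotropic basis vectors and $u\cdot v=u'\cdot v'=1$. The
reflection $s_{v-u}$ exchanges $u$ and $v$ and fixes $U^\perp$.

\begin{lemma}\label{planes}
If $p_g>0$, then $e^\perp$ contains $U\oplus U'$ in such a way that
\begin{itemize}
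\item $u$ is an $a$-torus and $u'$ is a $b$-torus,
\item $v-u$ is a $b$-sphere and $v'-u'$ is an $a$-sphere,
\item $t(u,u')\in\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $q>0$ or $d>1$. Choose a simple closed curve $\gamma$ in the interior of $B$,
non-separating if $q>0$ and parallel to $\partial D_1$ otherwise. Let $u,u'$ be the
classes of $\gamma\times S^1_a$ and $\gamma\times S^1_b$. Pushing $\gamma$ off itself
shows $u\cdot u'=0$.

For either type of thimble, two thimbles of that type are joined by a path in $B$
crossing $\gamma$ once. Lifting these paths gives a $b$-sphere $r$ with $r\cdot u=1$
and an $a$-sphere $r'$ with $r'\cdot u'=1$. By Lemma~\ref{spheres}(a) we have
$r\cdot u'=r'\cdot u=0$, and we may replace $r'$ by $r'-(r\cdot r')u$ to get
$r\cdot r'=0$. Put $v=u+r$ and $v'=u'+r'$.

Let $\varphi$ be the product of a Dehn twist along $\gamma$ with the identity of
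$T^2$, extended by the identity to $X$. A $2$-cycle $z$ meets the $3$-torus
$\gamma\times T^2$ in a $1$-cycle, say of class
$\alpha[S^1_a]+\beta[S^1_b]+\nu[\gamma]$. The difference $\varphi_*z-z$ is swept out
by rotating this $1$-cycle once along $\gamma$, so it equals
$\pm(\alpha u+\beta u')$. Intersecting inside the $3$-torus gives
$(z\cdot u,\,z\cdot u')=\pm(\beta,-\alpha)$. Neither sign depends on $z$, hence
$\varphi_*=t(u,u')^{\pm1}$.
\end{proof}

\begin{thm}\label{stab}
The group $\Gamma$ contains $O'_e$ if $p_g>0$, and it contains $O_e$ if $p_g=0$.
\end{thm}

The proof needs two facts about a unimodular lattice $L=U\oplus U'\oplus N$. Let $H$
be the group generated by $t(u,u')$, $t(u,v')$, $t(v,u')$ and $t(v,v')$. It fixes $N$
pointwise.

\begin{lemma}[{cf.\ \cite[Lemma~3.2]{ghs}}]\label{matrix}
Every vector of $L$ can be moved into $U^\perp$ by $H$. Every primitive isotropic
vector of $U\oplus U'$ can be moved to $u'$ by $H$.
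\end{lemma}

\begin{proof}
Identify $\alpha u+\beta v+\alpha'u'+\beta'v'$ with the matrix
$\left(\begin{smallmatrix}\alpha'&\alpha\\-\beta&\beta'\end{smallmatrix}\right)$,
whose determinant is half the square of the vector. The four generators of $H$ act
as the four elementary row and column operations. By the Euclidean algorithm these
make any matrix diagonal, and they take a primitive matrix of determinant zero to
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$.
\end{proof}

\begin{thm}\label{generate}
Let $K\subset N$ be a primitive sublattice such that $K^\perp$ is even. Let $G$ be
the group generated by $s_{v-u}$ and the $t(u,x)$ with $x\in K^\perp\cap U^\perp$.
Then $G$ contains every $g\in O'$ which fixes $K$ pointwise.
\end{thm}

\begin{proof}
The group $G$ lies in $O'$ and fixes $K$ pointwise, so we may multiply $g$ by
elements of $G$ at will. Conjugation by $s_{v-u}$ shows that $G$ also contains the
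$t(v,x)$ with $x\in K^\perp\cap U^\perp$. In particular $H\subset G$. We use
induction on the rank of $N/K$.

Suppose $K\ne N$. Choose $x\in N$ such that $K'=K\oplus\Z x$ is primitive, and put
$y=gx$. By Lemma~\ref{matrix} we may assume $y\in U^\perp$. Both $K'$ and
$gK'=K\oplus\Z y$ are then primitive in the unimodular lattice $U^\perp$. So there
are $\xi,\eta\in K^\perp\cap U^\perp$ with $\xi\cdot x=\eta\cdot y=1$. Moreover
$x-y\in K^\perp\cap U^\perp$, because $g$ fixes $K$. Using \eqref{move} in the middle
step, we move $y$ to $x$ within $G$:
\[
y\ \xrightarrow{\ t(u,-\eta)\ }\ y+u\ \xrightarrow{\ t(v,\,x-y)\ }\ x+u\
\xrightarrow{\ t(u,\xi)\ }\ x .
\]
Thus we may assume that $g$ fixes $K'$ pointwise. The generators belonging to $K'$
are among those belonging to $K$, so $g\in G$ by induction.

Suppose $K=N$. Then $g$ preserves $U\oplus U'$, and by Lemma~\ref{matrix} we may
assume $gu'=u'$. Now $v'-gv'\in U\oplus\Z u'$, so $t(u',v'-gv')\in H$. By
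\eqref{move} we may therefore assume $gv'=v'$ as well. Then $g$ is the identity on
$U^\perp$ and is one of $\pm\id$, $\pm s_{v-u}$ on $U$. The minus signs reverse the
positive vector $u+v$ and are excluded by $g\in O'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
\emph{The case $p_g>0$.} Take $U$ and $U'$ from Lemma~\ref{planes}, and consider the
subgroup
\[
P=\{x\in u^\perp : x^2\text{ is even and }t(u,x)\in\Gamma\}.
\]
By Lemma~\ref{spheres}(a) and \eqref{refl}, $P$ contains every $a$-sphere, in
particular $v'-u'$. It contains $u$, and it contains $u'$ by Lemma~\ref{planes}. So
$U'\oplus\Z u\subset P$. Since $s_{v-u}\in\Gamma$, it follows that $H\subset\Gamma$.

If $y$ is a $b$-sphere, then $t(u',y)\in\Gamma$, again by Lemma~\ref{spheres}(a) and
\eqref{refl}. Choose $h\in H$ with $hu'=u$. Conjugation by $h$ gives $hy\in P$, and
$hy\equiv y$ modulo $U\oplus U'$. Hence $P+\Z v$ contains all spheres of both types,
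and so it contains $e^\perp$ by Lemma~\ref{spheres}(b). As $P\subset u^\perp$ and
$u\cdot v=1$, we obtain
\begin{equation}\label{P}
u^\perp\cap e^\perp\subset P .
\end{equation}
Theorem~\ref{generate} with $K=\Z e$ now gives $O'_e\subset\Gamma$.

\smallskip
\emph{The case $p_g=0$.} Here $L$ has signature $(1,9)$, so $e^\perp/\Z e$ is
negative definite and unimodular of rank eight. Let $\Delta$ be the set of
$r\in e^\perp$ with $r^2=-2$ and $s_r\in\Gamma$. It is invariant under its own
reflections, and it spans $e^\perp$ by Lemma~\ref{spheres}(b). Its image in
$e^\perp/\Z e$ is thus a simply laced root system with unimodular root lattice, hence
of type $E_8$.

Lift the simple roots to $\Delta$. The lifts span a lattice $M$ of type $E_8$ with
$e^\perp=M\oplus\Z e$. Their reflections generate the Weyl group, which is all of
$O(M)$ and is transitive on the vectors of square $-2$ in $M$. So
$O(M)\subset\Gamma$, acting trivially on $M^\perp$.

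An element of $\Delta$ has the form $r+je$ with $r\in M$ and $r^2=-2$. By
\eqref{refl} we have $t(e,r)^j=s_{r+je}\,s_r\in\Gamma$. Conjugating by $O(M)$, we get
$t(e,r')^j\in\Gamma$ for every root $r'\in M$. The integers $j$ which occur have
greatest common divisor one, because $\Delta$ spans $e^\perp$. Hence
$t(e,x)\in\Gamma$ for all $x\in e^\perp$.

Finally write $M^\perp=\langle e,w\rangle$ with $w\cdot e=1$. If $g\in O_e$, then
$t(e,w-gw)\,g$ fixes $e$ and, by \eqref{move}, also $w$. So it lies in $O(M)$, and
$g\in\Gamma$.
\end{proof}

When $\delta\le0$ there is one more sphere, and it moves the fibre class.

\begin{thm}\label{special}
If $X$ is a K3 surface, an Enriques surface or rational, then $O'\subset\Gamma$.
\end{thm}

\begin{proof}
There is an embedded sphere whose class $\rho$ satisfies $\rho\cdot e=1$, with
$\rho^2=-1$ in the rational case and $\rho^2=-2$ otherwise. Indeed, on a rational
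surface take an exceptional curve; then $k\cdot\rho=-1$ forces $k=-e$. In the other
cases Theorem~\ref{model}(a) lets us use a K3 surface with a section, or a special
Enriques surface, which has a smooth rational bisection \cite[VIII.18]{bpv}. This
curve meets a fibre, respectively a half fibre, once. In all cases $s_\rho\in\Gamma$.

Let $X$ be a K3 surface, so that $L$ is even, and keep the notation of the preceding
proof. Applying an element of $H\subset\Gamma$, which fixes $e$, we may assume
$\rho\in U^\perp$. Then $s_\rho$ fixes $u$ and sends $e\in P$ to $e+\rho$. So
$\rho\in P$, and \eqref{P} gives $P=u^\perp$. Now apply Theorem~\ref{generate} with
$K=0$.

In the other two cases $b^+=1$, and $O'$ is the group preserving each half of the
light cone. So every $w\in O'e$ has $j:=w\cdot e\ge0$, with equality only for $w=e$.
As $O_e\subset\Gamma$, it suffices to show that a positive $j$ can be lowered by an
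element of $\Gamma\cap O'$.

Write $w=j\rho+ie+\lambda$ with $\lambda\in\langle e,\rho\rangle^\perp$, a lattice of
type $E_8$. For $\mu$ in this lattice, $t(e,\mu)\in\Gamma$ preserves $j$ and replaces
$\lambda$ by $\lambda+j\mu$. The covering radius of $E_8$ is $1$
\cite[Ch.~4, \S8.1]{cs}, so we may assume $-\lambda^2\le j^2$. From $w^2=0$ we get
\[
2j\,(w\cdot\rho)=j^2\rho^2-\lambda^2\le j^2(\rho^2+1).
\]
If $\rho^2=-2$, this shows $w\cdot\rho<0$. If $\rho^2=-1$, it shows
$w\cdot\rho\le0$; but then $w$ is characteristic, like $e=-k$, so $w\cdot\rho$ is odd
and again negative. Therefore
$(s_\rho w)\cdot e=j+2(w\cdot\rho)/|\rho^2|<j$.
\end{proof}

\heading{Restrictions from Seiberg--Witten invariants}
For $b^+>1$ the Seiberg--Witten invariant $\SW_{\mathfrak o}(\mathfrak s)\in\Z$
depends on a $\mathrm{Spin}^c$ structure $\mathfrak s$ and on an orientation
$\mathfrak o$ of $H^1(X;\R)\oplus H^{2,+}(X;\R)$. For every diffeomorphism $\varphi$
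it satisfies \cite{w}, \cite{fm2}
\begin{equation}\label{natural}
\SW_{\varphi^*\mathfrak o}(\varphi^*\mathfrak s)=\SW_{\mathfrak o}(\mathfrak s)
=-\SW_{-\mathfrak o}(\mathfrak s).
\end{equation}
We quote the following consequences of its computation for K\"ahler surfaces.

\begin{thm}[{\cite{b}, \cite[Cor.~1.3 and \S2]{fm2}}]\label{sw}
Let $X$ be as in the Main Theorem and not rational.
\begin{enumerate}
\item[(a)] Every diffeomorphism of $X$ maps $k$ to $\pm k$.
\item[(b)] If $p_g>0$, exactly one $\mathrm{Spin}^c$ structure has nonzero invariant
and first Chern class $-k$ modulo torsion.
\end{enumerate}
\end{thm}

\begin{lemma}\label{spinor}
If $p_g>0$, every element of $\Gamma$ which fixes $k$ lies in $O'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a diffeomorphism fixing $k$. By uniqueness it preserves the
$\mathrm{Spin}^c$ structure of Theorem~\ref{sw}(b). So it preserves $\mathfrak o$, by
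\eqref{natural}. It remains to see that $\varphi$ preserves the orientation of
$H^1(X;\R)=\pi^*H^1(C;\R)$. For $q=0$ there is nothing to show. For $q>0$ we have
$\delta>0$, so $\varphi$ fixes $f$. The cup product on $H^1(X;\R)$ is
$\alpha\cup\beta=\Omega(\alpha,\beta)f$, where $\Omega$ is the symplectic
intersection form of $C$. Hence $\varphi^*$ preserves $\Omega$ and has determinant
one on $H^1(X;\R)$.
\end{proof}

\begin{lemma}[cf.\ \cite{fm1}]\label{conj}
There is a diffeomorphism $\sigma$ of $X$ with $\sigma_*f=-f$.
\end{lemma}

\begin{proof}
The complex conjugate of $X$ is an elliptic surface with the same oriented
four-manifold and the same $d$, $q$ and $m_i$. Its fibre class is $-f$. Apply
Theorem~\ref{model}(a).
\end{proof}

We can now prove the Main Theorem, with this $\sigma_*$.

\begin{thm}
For a relatively minimal elliptic surface with positive Euler number,
\[
\Gamma=\begin{cases}
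O'_k\cdot\{\sigma_*,\id\}&\text{if }p_g>0;\text{ for a K3 surface this is }O',\\[2pt]
O_k\cdot\{\pm\id\}&\text{if }p_g=0,\ \delta\ge0;\text{ for an Enriques surface this is }O,\\[2pt]
O&\text{if $X$ is rational.}
\end{cases}
\]
\end{thm}

\begin{proof}
Let $p_g>0$. If $k=0$, then $X$ is a K3 surface, and $\Gamma=O'$ by
Theorem~\ref{special} and Lemma~\ref{spinor}; in particular $\sigma_*\in O'$. If
$k\ne0$, then $O'_k=O'_e$. By Theorem~\ref{stab} and Lemma~\ref{spinor} this is the
stabiliser of $k$ in $\Gamma$. By Theorem~\ref{sw}(a) and Lemma~\ref{conj} it has
exactly one other coset in $\Gamma$, that of $\sigma_*$.

Let $p_g=0$. Theorem~\ref{stab} gives $-\sigma_*\in O_e\subset\Gamma$, so
$-\id\in\Gamma$. If $\delta>0$, then $O_k=O_e$, and $\Gamma=O_k\cdot\{\pm\id\}$ by
Theorems~\ref{stab} and~\ref{sw}(a). If $\delta\le0$, then Theorem~\ref{special}
shows that $\Gamma$ contains $O'\cdot\{\pm\id\}=O$. This is the assertion for
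rational surfaces, and also for Enriques surfaces, where $k=0$ and $O_k=O$.
\end{proof}

\end{document}
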